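\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Data Fitting without Spurious Local Minima for the Helmholtz and Conductivity Equations with Local Boundary Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of a refractive index or a conductivity from local Neumann-to-Dirichlet data by nonlinear least squares. This functional is widely expected to have spurious local minima. We prove that it has none, at any frequency and any contrast, if the coefficient varies in a function space and the unmeasured part of the boundary contains one suitable point. In the plane every smooth boundary point is suitable, and in space almost every trihedral vertex is. The proof resembles a descent argument of Eberle-Blick, Harrach and Wang for sums of squares of solutions, but treats differences of such sums. It shows that the derivative of the forward map has dense range at every coefficient. It follows that gradient descent fits the data from any starting point, provided its iterates obey an a priori bound. The same holds in the limit for stationary points of discretized and regularized functionals.
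\end{abstract}

\section{Introduction}

We consider the determination of a coefficient in an elliptic equation from measurements on a part of the boundary. Fluxes are applied on that part, the resulting boundary values are recorded there, and the rest of the boundary is insulated. This is the setting of impedance tomography and of acoustic imaging at a fixed frequency. The usual reconstruction method minimizes the misfit between computed and measured data. We ask whether this minimization can be trapped at a coefficient that does not fit the data.

We first formulate the question. Let $\Omega\subset\R^n$, $n\ge2$, be a bounded connected Lipschitz domain, and let $\Gamma\subset\partial\Omega$ be nonempty and relatively open. All coefficients and solutions are real. Let $u^g$ solve
\begin{equation}\label{eq:main}
\begin{cases}
\nabla\cdot(\sigma\nabla u)+k^2qu=0 & \text{in }\Omega,\\
\sigma\partial_\nu u=g\chi_\Gamma & \text{on }\partial\Omega,
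\end{cases}
\end{equation}
where $g\in L^2(\Gamma)$. We treat two models, each with one unknown $p\in\D$.
\begin{description}
\item[(H)] $\sigma=1$, $k>0$ and $p=q$. The set $\D$ consists of all $q\in L^\infty(\Omega)$ for which $k$ is not a resonance.
\item[(C)] $k=0$ and $p=\sigma$. The set $\D$ consists of all positive Lipschitz functions on $\overline\Omega$. Here $g$ and $u^g$ have mean zero on $\Gamma$.
\end{description}
The local Neumann-to-Dirichlet operator is $\Lambda(p)g=u^g|_\Gamma$. The applied fluxes are described by a bounded injective operator $G$ from a separable Hilbert space $H$ into the space of fluxes, and the data are
\[
F(p)=G^*\Lambda(p)G .
\]
The choice $G=I$ gives the whole operator, and $\dim H<\infty$ gives finitely many measurements. We write $\|\cdot\|_s$ for the Schatten norms. Given data $Y$, the least-squares functional is
\begin{equation}\label{eq:J}
J(p)=\tfrac12\|F(p)-Y\|_2^2 .
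\end{equation}
A local minimizer or stationary point $p$ of $J$ is called \emph{spurious} if $F(p)\ne Y$.

Spurious minima are commonly regarded as the main obstacle to minimizing \eqref{eq:J}, and several convex substitutes have been designed to avoid them. These include convexification by Carleman weights \cite{KLZ}, semidefinite reformulations \cite{H23}, convex lifting \cite{APS}, and monotonicity-based regularization \cite{HM,EHW,GHX}. Little has been proved about $J$ itself. The standard convergence theory for gradient methods \cite{HNS} is local and assumes a tangential cone condition, which for impedance tomography has been verified only under restrictions \cite{LR,K}. The closest result on the global behaviour of $J$ is due to Alberti, Petit and Poon \cite{APP}. They treat radial piecewise constant conductivities, exclude spurious stationary points for two unknowns, and handle more unknowns under a condition that is checked numerically. To our knowledge, the question has remained open for general coefficients.

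The elementary fact that a surjective derivative rules out spurious minima is familiar from quantum control \cite{RHR}. The difficulty is to prove surjectivity at every coefficient. Most work on the derivative of $\Lambda$ concerns its injectivity, or the rank of $\Lambda'(p)h$ for a single direction $h$ \cite{LR,H26,ASS}. Surjectivity has been established at a homogeneous background for finitely many point electrodes in the plane \cite{CHS}, and for certain finite sets of far-field directions \cite{BCN}.

A related idea is the descent argument of Eberle-Blick, Harrach and Wang \cite{EHW}. They observe that the derivative of the data in the direction of a pixel is a Gram matrix of solutions, which is definite by unique continuation. Moving in that direction shifts all eigenvalues of the residual the same way. A misfit formed from the positive eigenvalues alone therefore has a strict descent direction. They use this for a linearized residual, in order to recover a shape. To recover the coefficient, one has to keep the nonlinear residual and penalize eigenvalues of both signs. If $F(q)-Y$ has eigenvalues $\lambda_j$ and orthonormal eigenvectors $e_j$, the gradient of $J$ in model (H) is
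\begin{equation}\label{eq:grad}
k^2\sum_{\lambda_j>0}\lambda_j\,(u^{Ge_j})^2-k^2\sum_{\lambda_j<0}|\lambda_j|\,(u^{Ge_j})^2 .
\end{equation}
The argument of \cite{EHW} shows that neither sum vanishes on an open set, unless it is empty. What remains is to exclude that the two sums cancel.

We describe our contributions in three remarks. Firstly, we apply unique continuation in two variables at once and show that the sums in \eqref{eq:grad} cannot cancel near certain insulated boundary points, which we call admissible. Thus $F'(p)$ has dense range for every $p\in\D$ (Theorem~\ref{thm:dense}). No smallness, sign condition or finite-dimensional ansatz is needed, and $q$ is only assumed bounded. Secondly, we show that all $C^2$ boundary points in the plane and almost all trihedral vertices in space are admissible. Finally, we deduce that neither $J$ nor any other continuous convex misfit has spurious local minima (Theorem~\ref{thm:main}). We also obtain convergence and stability results that need neither a good initial guess nor a tangential cone condition.

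The scope of the result is as follows. The coefficient must be free to vary near one admissible point. We do not settle the case $\Gamma=\partial\Omega$, or that of smooth domains in three dimensions; Example~\ref{ex:fail} shows that some hypothesis on the boundary is necessary. Our convergence theorems assume that the iterates stay in an a priori bounded set, and they give no rate.

The paper is arranged as follows. Section~2 establishes an independence relation for products of solutions. Section~3 identifies admissible points, proves the main theorem, and treats convergence and stability. Section~4 contains examples.

\section{An independence relation for products of solutions}

In this section we show that $F'(p)$ has dense range. We use the Caccioppoli inequality and the De Giorgi--Moser supremum and H\"older estimates up to a Lipschitz boundary with a Neumann condition. Their local forms follow from \cite[Chapter~8]{GT} by flattening and even reflection. For the global forms see \cite{Ni}.

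Let $U=\Omega\cap B_\varepsilon(x_0)$, where $x_0\in\partial\Omega\setminus\overline\Gamma$ and $\varepsilon$ is so small that $\overline U\cap\overline\Gamma=\emptyset$. By these estimates, the formula
\[
\langle\bu(x),c\rangle=u^{Gc}(x),\qquad c\in H,
\]
defines a function $\bu:\Omega\to H$ that is H\"older continuous on $\overline U$. Summing the Caccioppoli inequality over an orthonormal basis of $H$ gives $\bu\in H^1(U;H)$.

\begin{lemma}\label{lem:der}
Let $p\in\D$ and $h\in C_c^\infty(U)$. For small $t$ we have $p+th\in\D$ and
\[
\|F(p+th)-F(p)-tF'(p)h\|_1=O(t^2),
\]
where, in models {\rm(H)} and {\rm(C)} respectively,
\[
F'(q)h=k^2\int h\,\bu\otimes\bu\dd x,\qquad
F'(\sigma)h=-\int h\sum_i\partial_i\bu\otimes\partial_i\bu\dd x .
\]
\end{lemma}
\begin{proof}
The set $\D$ is open because invertibility is stable under small perturbations. Let $\tilde\bu$ belong to a second coefficient $\tilde p$. Testing each equation with the solution of the other gives
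\begin{equation}\label{eq:identity}
F(\tilde p)-F(p)=\int_\Omega\Big(k^2(\tilde q-q)\,\tilde\bu\otimes\bu-(\tilde\sigma-\sigma)\sum_i\partial_i\tilde\bu\otimes\partial_i\bu\Big)\dd x .
\end{equation}
For $\tilde p=p+th$, the difference $\tilde u^g-u^g$ solves the equation for $\tilde p$ with a source of norm at most $C|t|\,\|u^g\|_{H^1(U)}$ in $H^1(\Omega)'$. Summing over an orthonormal basis yields $\|\tilde\bu-\bu\|_{H^1(\Omega;H)}\le C|t|$. The claim now follows from $\|a\otimes b\|_1=\|a\|\|b\|$.
\end{proof}

Next we introduce the geometric hypothesis. Let $\C\subset\R^n$ be an open cone with vertex $0$ such that $\C$ and $S=\C\cap\mathbb S^{n-1}$ are connected Lipschitz domains. Let $(Y_j)$ be an orthonormal basis of Neumann eigenfunctions of $S$, with eigenvalues $\alpha_j(\alpha_j+n-2)$, $\alpha_j\ge0$. Then
\[
h_j(x)=|x|^{\alpha_j}Y_j(x/|x|)
\]
is harmonic in $\C$ and satisfies the Neumann condition. We call $h_j$ a \emph{harmonic} of degree $\alpha_j$.

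\begin{definition}
The cone $\C$ is \emph{independent} if the products $h_ih_j$, $i\le j$, are linearly independent. A point $x_0\in\partial\Omega\setminus\overline\Gamma$ is \emph{admissible} if there are an independent cone $\C$ and a bi-Lipschitz map $\psi$, from a neighbourhood of $0$ in $\overline\C$ onto a neighbourhood of $x_0$ in $\overline\Omega$, with $\psi(0)=x_0$. We require $\psi$ to be a rigid motion or, if $n=2$, to be conformal in $\C$.
\end{definition}

Independence does not depend on the choice of the basis $(Y_j)$. Write $\C_r=\C\cap B_r(0)$. Let $\sigma$ be positive and Lipschitz on $\overline{\C_2}$, and let $V\in L^\infty(\C_2)$. By a \emph{kernel} we mean a symmetric continuous function $K$ on $\overline{\C_2}\times\overline{\C_2}$ such that, for each $y$, the function $u=K(\cdot,y)$ lies in $H^1(\C_2)$ and satisfies
\begin{equation}\label{eq:weak}
\int_{\C_2}(\sigma\nabla u\cdot\nabla\zeta-Vu\zeta)\dd x=0
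\end{equation}
for all $\zeta\in H^1(\C_2)$ that vanish near $|x|=2$. We put $M(r)=\sup_{\C_r\times\C_r}|K|$.

The following lemma is strong unique continuation at the vertex of $\C\times\C$. We include the classical Carleman argument (cf.\ \cite{Ho}) because this cone has edges.

\begin{lemma}\label{lem:sucp}
If a kernel satisfies $M(r)=O(r^N)$ for every $N$, then it vanishes near $(0,0)$.
\end{lemma}
\begin{proof}
Step 1: reduction to a differential inequality.
Replacing $\zeta$ by $\zeta/\sigma$ in \eqref{eq:weak} gives
\[
\int\nabla u\cdot\nabla\zeta=\int f\zeta,\qquad |f|\le C(|u|+|\nabla u|).
\]
By the Caccioppoli inequality and symmetry, $K\in H^1(\C_1\times\C_1)$. Adding the equations in $x$ and $y$, we see that $K$ satisfies an equation of the same form on the cone $\C\times\C\subset\R^{2n}$, for all $H^1$ test functions supported in the unit ball.

Let $\Sigma$ be the cross-section of this cone. Let $L\ge1$ be the self-adjoint operator in $L^2(\Sigma)$ given by the form $\int_\Sigma(|\nabla v|^2+(n-1)^2v^2)$ on $H^1(\Sigma)$. In polar coordinates, $v(t)=e^{(n-1)t}K(e^t\,\cdot)\in L^2(\Sigma)$ satisfies
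\begin{equation}\label{eq:ode}
\|v''-Lv\|\le Ce^t\big(\|v'\|+\|L^{1/2}v\|\big),\qquad t<0 .
\end{equation}

Step 2: a Carleman estimate.
Let $\tau\ge2$ and $\varphi(t)=\tau(e^t-t)$. For $w$ compactly supported in $(-\infty,-1)$, put
\[
Pw=e^\varphi(\partial_t^2-L)e^{-\varphi}w=(w''+\varphi'^2w-Lw)+(-2\varphi'w'-\varphi''w).
\]
We expand $\int\|Pw\|^2$, discard the two squares, and integrate the mixed term by parts. The terms containing $L$ cancel, and we obtain
\[
\int\|Pw\|^2\ge\int 4\varphi''\|w'\|^2+(4\varphi'^2\varphi''-\varphi'''')\|w\|^2
\ge\int e^t\big(\tau\|w'\|^2+\tau^3\|w\|^2\big).
\]
Pairing $Pw$ with $e^tw$ gives
\[
\int e^t\|L^{1/2}w\|^2\le C\int e^t\big(\|w'\|^2+\tau^2\|w\|^2\big)+\tau^{-2}\int\|Pw\|^2 .
\]
Hence $z=e^{-\varphi}w$ satisfies
\begin{equation}\label{eq:carleman}
\tau\int e^{t+2\varphi}\big(\|z'\|^2+\|L^{1/2}z\|^2\big)\le C\int e^{2\varphi}\|z''-Lz\|^2 .
\end{equation}
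The computation is justified by first applying a spectral projection of $L$ onto a bounded interval. Thus \eqref{eq:carleman} holds whenever $z'$, $L^{1/2}z$ and $z''-Lz$ are square integrable.

Step 3: conclusion.
We apply \eqref{eq:carleman} to $\chi v$, where $\chi=1$ on $[-m,-2]$, $\chi$ is supported in $(-m-1,-1)$, and its derivatives are bounded independently of $m$. For large $\tau$, the term coming from \eqref{eq:ode} is absorbed by the left side. By hypothesis and the Caccioppoli inequality, $\int_{-m-1}^{-m}(\|v\|^2+\|v'\|^2)$ decays faster than any exponential in $m$. The errors on $(-m-1,-m)$ therefore vanish as $m\to\infty$. Since $\varphi$ is decreasing, we are left with
\[
\tau\int_{-\infty}^{-2}e^{t+2\varphi}\|v\|^2\le Ce^{2\varphi(-2)} .
\]
Letting $\tau\to\infty$ gives $v=0$ for $t<-2$.
\end{proof}

We now pass to the leading term at the vertex, a device familiar from corner scattering \cite{BPS}.

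\begin{lemma}\label{lem:diag}
Let $\C$ be independent. If a kernel satisfies $K(x,x)=0$ for all $x$, then it vanishes near $(0,0)$.
\end{lemma}
\begin{proof}
Suppose it does not. By Lemma~\ref{lem:sucp}, there is $N$ such that $M(r)/r^N$ is unbounded on $(0,1]$. Let $r_m$ maximize this continuous function on $[1/m,1]$. Then $r_m\to0$, and
\[
K_m(x,y)=K(r_mx,r_my)/M(r_m)
\]
satisfies
\[
\sup_{\C_1\times\C_1}|K_m|=1,\qquad \sup_{\C_R\times\C_R}|K_m|\le R^N\quad(1\le R\le1/r_m).
\]
In each variable, $K_m$ solves \eqref{eq:weak} with the coefficients $\sigma(r_m\cdot)$ and $r_m^2V(r_m\cdot)$, which tend to $\sigma(0)$ and $0$. By the H\"older estimate, a subsequence converges locally uniformly on $\overline\C\times\overline\C$ to a function $K_\infty\ne0$. This limit is symmetric, vanishes on the diagonal, and grows at most with order $N$. By the Caccioppoli inequality, each $K_\infty(\cdot,y)$ is a weak solution of the Neumann problem for the Laplace equation in $\C$.

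Fix $y$. The function $r\mapsto\int_SK_\infty(r\vartheta,y)Y_j(\vartheta)\dd\vartheta$ solves an Euler equation and is bounded near $r=0$. It is therefore a multiple of $r^{\alpha_j}$, and by the growth bound it vanishes if $\alpha_j>N$. So $K_\infty(\cdot,y)$ lies in the finite-dimensional span of the harmonics of degree at most $N$. By symmetry,
\[
K_\infty(x,y)=\sum_{\alpha_i,\alpha_j\le N}c_{ij}h_i(x)h_j(y),\qquad c_{ij}=c_{ji}.
\]
Setting $y=x$ and using the independence of $\C$, we get $c_{ij}=0$ for all $i,j$. This contradicts $K_\infty\neq0$.
\end{proof}

With these lemmas we can prove the independence relation.

\begin{theorem}\label{thm:dense}
Let $x_0$ be admissible and $p\in\D$. Let $T$ be a bounded self-adjoint operator on $H$ such that
\begin{equation}\label{eq:annih}
\tr\big(T\,F'(p)h\big)=0\qquad\text{for all }h\in C_c^\infty(U).
\end{equation}
Then $T=0$. Consequently, $\{F'(p)h:h\in C_c^\infty(U)\}$ is dense in the self-adjoint trace class operators on $H$.
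\end{theorem}
\begin{proof}
We pull back by $\psi$ and rescale, so that $\overline{\C_2}$ corresponds to a small neighbourhood of $x_0$ in $\overline\Omega\cap B_\varepsilon(x_0)$. The Dirichlet integral is conformally invariant in the plane. Hence in all cases \eqref{eq:main} takes the form \eqref{eq:weak}, with $V=0$ in model (C).

Step 1: model (H).
By Lemma~\ref{lem:der}, condition \eqref{eq:annih} says that the kernel
\[
K(x,y)=\langle T\bu(x),\bu(y)\rangle
\]
vanishes on the diagonal. By Lemma~\ref{lem:diag}, $K=0$ on $U_0\times U_0$ for some nonempty open set $U_0\subset U$.

If $c\in H$ is orthogonal to all $\bu(x)$, $x\in U_0$, then $u^{Gc}$ vanishes in $U_0$. By unique continuation \cite{AKS,Ho} it vanishes in $\Omega$, so $Gc=0$ and $c=0$. Thus these vectors span a dense subspace, and $T=0$.

Step 2: model (C).
Now \eqref{eq:annih} says that $e:=\sum_i\langle T\partial_i\bu,\partial_i\bu\rangle$ vanishes in $U$. Put $\kappa=\langle T\bu,\bu\rangle\in H^1(U)$. For a bounded test function $\zeta$ as in \eqref{eq:weak},
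\[
\int\sigma\nabla\kappa\cdot\nabla\zeta
=2\int\sigma\sum_i\langle\partial_i\bu,\partial_i(\zeta T\bu)\rangle-2\int\sigma\zeta e=0 .
\]
By density, $\kappa$ solves \eqref{eq:weak}. So do the constants. Therefore
\[
K(x,y)=\langle T\bu(x),\bu(y)\rangle-\tfrac12\big(\kappa(x)+\kappa(y)\big)
\]
is a kernel that vanishes on the diagonal, and hence on some $U_0\times U_0$. Taking differences in both variables gives
\[
\langle T(\bu(x)-\bu(x')),\bu(y)-\bu(y')\rangle=0,\qquad x,x',y,y'\in U_0 .
\]
A solution that is constant in $U_0$ is constant in $\Omega$ and has zero flux. As in Step~1, the differences $\bu(x)-\bu(x')$ span a dense subspace, and $T=0$.

The density statement follows from the Hahn--Banach theorem, since the bounded self-adjoint operators form the dual of the self-adjoint trace class.
\end{proof}

\begin{remark}
For semidefinite $T$, the conclusion $T=0$ holds for any nonempty open set $U$ and needs no admissible point. This is essentially the definiteness of the pixel derivative proved in \cite{EHW}. The boundary point is needed only when $T$ is indefinite.
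\end{remark}

\section{Data fitting without spurious minima}

In this section we apply Theorem~\ref{thm:dense} to the minimization of the misfit. We begin by showing that admissible points are plentiful.

\subsection{Model setting}

\begin{lemma}\label{lem:plane}
Every planar sector of opening $\omega\in(0,2\pi)$ is independent. If $n=2$, a point of $\partial\Omega\setminus\overline\Gamma$ is admissible if it is a straight corner, or if $\partial\Omega$ is of class $C^2$ near it.
\end{lemma}
\begin{proof}
With $\gamma=\pi/\omega$, the harmonics are multiples of $r^{j\gamma}\cos(j\gamma\theta)$, $j\ge0$. A linear relation between their products splits according to the degree, so we may fix $i+j=l$. Then
\[
2\cos(i\gamma\theta)\cos(j\gamma\theta)=\cos(l\gamma\theta)+\cos((j-i)\gamma\theta).
\]
For $1\le i\le j$, the frequencies $j-i$ are distinct and smaller than $l$. The remaining pair $(0,l)$ gives $2\cos(l\gamma\theta)$. Hence the products are independent.

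At a $C^2$ point, choose a simply connected $C^2$ subdomain of $\Omega$ that coincides with $\Omega$ near the point. A Riemann map from the half-plane onto it has a continuous nonzero derivative up to the boundary \cite[Theorem~3.5]{Po}. Its restriction to a small half-disc serves as $\psi$.
\end{proof}

In space, we first treat a vertex of a right prism.

\begin{lemma}\label{lem:prism}
Let $\omega\in(0,2\pi)$ be such that $\gamma=\pi/\omega$ is transcendental. Then the cone $\{\rho>0,\ 0<\theta<\omega,\ z>0\}\subset\R^3$, written in cylindrical coordinates, is independent.
\end{lemma}
\begin{proof}
Step 1: the harmonics.
Write $[b]_m=b(b-1)\cdots(b-m+1)$ and, for integers $a\ge0$,
\[
P_a^\mu=\sum_{m=0}^a\frac{[a]_m[a+\mu]_m}{(2m)!}(-4z^2)^m\rho^{2a-2m}.
\]
The planar Laplacian maps $\rho^{\mu+2b}\cos\mu\theta$ to $4b(b+\mu)\rho^{\mu+2b-2}\cos\mu\theta$. Hence
\[
h_{j,a}=\rho^{j\gamma}\cos(j\gamma\theta)\,P_a^{j\gamma},\qquad j,a\ge0,
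\]
is harmonic, satisfies the Neumann condition, and has degree $j\gamma+2a$.

On the unit sphere, $P_a^\mu$ is a polynomial in $z^2$ of exact degree $a$. Harmonics of different degrees are orthogonal on $S$. So, for fixed $\mu=j\gamma$, the $P_a^\mu$ are the orthogonal polynomials in $z^2$ for the measure $(1-z^2)^\mu\dd z$ on $(0,1)$. In particular, the $h_{j,a}$ form a complete system.

Since $\gamma$ is irrational, a relation between products $h_{j,a}h_{j',a'}$ splits according to $j+j'$ and $l=a+a'$. By the proof of Lemma~\ref{lem:plane}, it splits further according to the pair $j\le j'$. It remains to treat the polynomials $P_a^{j\gamma}P_{l-a}^{j'\gamma}$ for fixed $j,j',l$.

Step 2: the case $j=j'$.
Drop the upper index and let $a\le b=l-a$. The product $P_aP_b$ is orthogonal to $P_i$ for $i<b-a$. It is not orthogonal to $P_{b-a}$, because $P_aP_{b-a}$ has exact degree $b$. The numbers $b-a$ are distinct, so the products are independent.

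Step 3: the case $j<j'$.
Now $a$ runs through $0,\dots,l$. Set $\rho=1$ and $-4z^2=y/\gamma$. We obtain $l+1$ polynomials in $y$ of degree at most $l$. The determinant of their coefficients is a rational function of $\gamma$ with rational coefficients. As $\gamma$ is transcendental, it suffices to show that this function has a nonzero limit at infinity.

In that limit, $P_a^{j\gamma}$ becomes $E_a(jy)$, where
\[
E_a(y)=\sum_m\frac{[a]_m}{(2m)!}y^m,\qquad \sum_aE_a(y)\frac{\xi^a}{a!}=e^\xi\cosh\sqrt{\xi y}.
\]
Multiplying two such series and extracting the part of degree $l$ in $(\xi,\eta)$ gives
\[
\sum_{a=0}^lE_a(jy)E_{l-a}(j'y)\frac{\xi^a\eta^{l-a}}{a!\,(l-a)!}
=\sum_{m=0}^l\frac{y^m}{(2m)!\,(l-m)!}(\xi+\eta)^{l-m}C_m(\xi,\eta),
\]
with the polynomials
\[
C_m=\tfrac12\big(\sqrt{j\xi}+\sqrt{j'\eta}\big)^{2m}+\tfrac12\big(\sqrt{j\xi}-\sqrt{j'\eta}\big)^{2m}.
\]
So the limiting determinant is nonzero if the polynomials $(\xi+\eta)^{l-m}C_m$ are independent. They vanish to distinct orders on the line $\xi+\eta=0$, provided that
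\[
C_m(1,-1)=\operatorname{Re}\big(\sqrt j+\mathrm i\sqrt{j'}\big)^{2m}\ne0\qquad\text{for all }m.
\]
Suppose this fails. Then $\beta=(\sqrt j+\mathrm i\sqrt{j'})^2/(j+j')$ satisfies $\beta^m=\pm\mathrm i$, so $\beta$ is a root of unity whose order is divisible by $4$. The algebraic integer $\beta+\bar\beta=2(j-j')/(j+j')$ is rational, so the order is one of $1,2,3,4,6$. Hence it is $4$. This forces $j=j'$, a contradiction.
\end{proof}

We pass from this example to generic cones by analytic deformation. Privat and Sigalotti \cite{PS} used this method for the squares of Dirichlet eigenfunctions.

\begin{lemma}\label{lem:generic}
For almost every triple of vectors in $\R^3$, the cone that they span is independent.
\end{lemma}
\begin{proof}
Let $\C_0$ be the cone of Lemma~\ref{lem:prism} with $\omega=1$, and let $S_0$ be its cross-section. By polar decomposition, a cone spanned by three independent vectors is congruent to $Z\C_0$ for a symmetric positive definite matrix $Z$. The passage from the triple to $Z$ is a submersion. It therefore suffices to show that the set $\mathcal N$ of those $Z$ for which $Z\C_0$ is not independent has measure zero.

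Put $Z_t=(1-t)I+tZ$. We pull back the Neumann Laplacian on the cross-section of $Z_t\C_0$ by $\vartheta\mapsto Z_t\vartheta/|Z_t\vartheta|$, and conjugate by the square root of the Jacobian. This gives a self-adjoint analytic family of type (B) in $L^2(S_0)$, with form domain $H^1(S_0)$ and compact resolvent. By \cite[Theorem~VII.3.9 and \S VII.4]{Ka}, it has a complete orthonormal system of eigenfunctions which, together with the eigenvalues, depend analytically on $t\in[0,1]$.

The pulled-back products $h_ih_j$ are then analytic in $t$ with values in $L^1((1,2)\times S_0)$. Any finite set of them is independent at $t=0$. This is witnessed by a nonzero determinant of bounded linear functionals, and that determinant is analytic in $t$. Thus $Z_t\in\mathcal N$ for at most countably many $t$.

For fixed $N$, the set of $Z$ that admit a relation among harmonics of degree at most $N$ is closed. Indeed, along a convergent sequence of matrices, a subsequence of the eigenpairs and of the normalized coefficients converges. Hence $\mathcal N$ is a Borel set. Integration in polar coordinates centred at $I$ shows that it has measure zero.
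\end{proof}

\subsection{Absence of spurious minima}

From now on we assume that $x_0$ is admissible. For $1\le s\le\infty$, let $\mathcal S_s$ be the self-adjoint Schatten class on $H$, with $\mathcal S_\infty$ the compact self-adjoint operators.

\begin{theorem}\label{thm:main}
Let $p\in\D$, and let $Y$ be such that $R=F(p)-Y\in\mathcal S_s$. Then the following hold.
\begin{description}
\item[(i)] Let $\Phi:\mathcal S_s\to\R$ be convex and continuous. If $\Phi(R)>\inf\Phi$, there are $h\in C_c^\infty(U)$ and $c>0$ such that
\[
\Phi(F(p+th)-Y)\le\Phi(R)-ct\qquad\text{for all small }t>0 .
\]
In particular, every local minimizer of $\Phi(F(\cdot)-Y)$ is a global one.
\item[(ii)] Let $s=2$. If the derivative of $J$ at $p$ vanishes in all directions $h\in C_c^\infty(U)$, then $F(p)=Y$. Thus $J$ has no spurious stationary points.
\end{description}
\end{theorem}
\begin{proof}
(i) The space $\mathcal S_1$ is dense in $\mathcal S_s$. By Theorem~\ref{thm:dense} and the continuity of $\Phi$, there are $h$ and $c>0$ with $\Phi(R+F'(p)h)=\Phi(R)-2c$. Convexity gives
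\[
\Phi(R+tF'(p)h)\le\Phi(R)-2ct,\qquad 0\le t\le1 .
\]
A continuous convex function is locally Lipschitz. By Lemma~\ref{lem:der}, replacing $R+tF'(p)h$ by $F(p+th)-Y$ changes the left side by $O(t^2)$.

(ii) The derivative of $J$ in the direction $h$ is $\tr(R\,F'(p)h)$. We apply Theorem~\ref{thm:dense} with $T=R$.
\end{proof}

\begin{remark}
Part (i) covers the sum of the positive eigenvalues, with or without the Frobenius penalty of \cite{EHW}, now applied to the nonlinear residual. It also covers the two-sided version of that sum, which is the trace norm. Only directions supported in $U$ are used, so constraints on $p$ may be active elsewhere.
\end{remark}

\begin{remark}\label{rem:HS}
Let $Y=F(p^\dagger)$ with $p^\dagger\in\D$. Then $R\in\mathcal S_\infty$ always, and $R\in\mathcal S_1$ if $G$ is Hilbert--Schmidt. For general $G$, we use that a bounded operator into $L^\infty(\Gamma)$ is Hilbert--Schmidt into $L^2(\Gamma)$.

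For $n=2$, fluxes in $L^2$ produce bounded solutions, so $R\in\mathcal S_2$ in both models. For $n\le3$, interior sources in $L^2$ produce bounded solutions. Taking adjoints gives $\bu\in L^2(\Omega;H)$ in model (H), and then $R\in\mathcal S_1$ by \eqref{eq:identity}. Hence the unweighted choice $G=I$ is allowed in \eqref{eq:J} in these cases.
\end{remark}

To pass from the data to the coefficient, we use a theorem of Imanuvilov, Uhlmann and Yamamoto \cite{IUY}. On a smooth simply connected planar domain, the local Neumann-to-Dirichlet operator on any nonempty open $\Gamma$ determines a potential in $W^{1,r}$ and a conductivity in $W^{3,r}$, for $r>2$.

\begin{corollary}\label{cor:unique}
Let $\Omega\subset\R^2$ be smooth and simply connected, let $\overline\Gamma\ne\partial\Omega$, and let $G$ have dense range. Put $X=W^{1,r}(\Omega)$ in model {\rm(H)} and $X=W^{3,r}(\Omega)$ in model {\rm(C)}, where $r>2$. If $Y=F(p^\dagger)$ with $p^\dagger\in X\cap\D$, then $p^\dagger$ is the only stationary point of $J$ in $X\cap\D$.
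\end{corollary}
\begin{proof}
An admissible point exists by Lemma~\ref{lem:plane}. At a stationary point $p$, Theorem~\ref{thm:main} gives $F(p)=F(p^\dagger)$. Since $G$ has dense range, $\Lambda(p)=\Lambda(p^\dagger)$, and \cite{IUY} applies.
\end{proof}

\subsection{Convergence analysis}

For the rest of this section, let $Y=F(p^\dagger)$. We assume that $n\le3$ in model (H), and that $G$ is Hilbert--Schmidt in model (C). Then $\bu$ belongs to $L^2(\Omega;H)$ and to $H^1(\Omega;H)$, respectively. The proof of Lemma~\ref{lem:der} now applies to directions supported anywhere in $\overline\Omega$. The derivative of $J$ is represented by the function $\nabla J(p)\in L^1(\Omega)$ given by
\begin{equation}\label{eq:gradJ}
\nabla J(q)=k^2\langle R\bu,\bu\rangle,\qquad \nabla J(\sigma)=-\sum_i\langle R\partial_i\bu,\partial_i\bu\rangle .
\end{equation}

Let $A(q):H^1(\Omega)\to H^1(\Omega)'$ be the operator $-\Delta-k^2q$ with the Neumann condition. For the two models we define the a priori sets
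\begin{align*}
\Q_E&=\{q\in\D:\ \|q\|_{L^\infty}\le E,\ \|A(q)^{-1}\|\le E\},\\
\Q_E&=\{\sigma\in\D:\ \|\sigma\|_{C^{0,1}}\le E,\ \sigma\ge1/E\}.
\end{align*}
Each $p\in\D$ lies in some $\Q_E$. Cluster points are understood in the weak$^*$ topology of $L^\infty$ in model (H), and in the uniform topology in model (C).

\begin{lemma}\label{lem:compact}
Let $p_m\in\Q_E$ and $\|Y_m-Y\|_2\to0$. Let $J_m$ be the functional \eqref{eq:J} with data $Y_m$. Then $\nabla J_m(p_m)$ is bounded in $L^1(\Omega)$. If, moreover,
\begin{equation}\label{eq:approx}
\int_\Omega h\,\nabla J_m(p_m)\dd x\to0\qquad\text{for all }h\in C_c^\infty(U),
\end{equation}
then $\|F(p_m)-Y\|_1\to0$, and every cluster point $p$ of $(p_m)$ satisfies $F(p)=Y$.
\end{lemma}
\begin{proof}
We show that any subsequence has a further subsequence that converges to some $p\in\Q_E$, and that along it
\begin{equation}\label{eq:limits}
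\|F(p_m)-F(p)\|_1\to0,\qquad \nabla J_m(p_m)\to\nabla J(p)\ \text{ in }L^1(\Omega).
\end{equation}
This gives the boundedness. Under \eqref{eq:approx}, it also gives $\nabla J(p)=0$ in $U$, and so $F(p)=Y$ by Theorem~\ref{thm:main}.

In model (C), the Arzel\`a--Ascoli theorem provides a uniform limit. Then $\bu_m\to\bu$ in $H^1(\Omega;H)$, and \eqref{eq:limits} follows from \eqref{eq:identity} and \eqref{eq:gradJ}.

In model (H), let $q_m\to q$ in the weak$^*$ sense. The products of two functions from the unit ball of $H^1(\Omega)$ form a relatively compact subset of $L^1(\Omega)$. Hence $A(q_m)\to A(q)$ in norm, and $q\in\Q_E$. We have
\[
u^g_m-u^g=k^2A(q_m)^{-1}\big((q_m-q)u^g\big).
\]
The operators $f\mapsto A(q_m)^{-1}((q_m-q)f)$ are uniformly bounded on $L^2(\Omega)$ and tend to zero strongly, since $L^2(\Omega)$ embeds compactly in $H^1(\Omega)'$. Dominated convergence over an orthonormal basis of $H$ gives $\bu_m\to\bu$ in $L^2(\Omega;H)$.

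Finally, $\int(q_m-q)\,\bu\otimes\bu\dd x\to0$ in $\mathcal S_1$. This is seen by approximating the integrable function $\bu\otimes\bu$ by simple functions. Now \eqref{eq:limits} follows from \eqref{eq:identity} and \eqref{eq:gradJ}.
\end{proof}

\begin{theorem}\label{thm:conv}
The following hold for an arbitrary starting point in $\Q_E$.
\begin{description}
\item[(i)] Let $p_m\in\Q_E$ satisfy
\[
J(p_{m+1})\le J(p_m)-c\,\|\nabla J(p_m)\|_*^2
\]
for some $c>0$, where convergence in the norm $\|\cdot\|_*$ implies convergence in the sense of distributions. Then $\|F(p_m)-Y\|_1\to0$.
\item[(ii)] Consider model {\rm(H)} with $n=2$ and $q^\dagger\in\Q_E$. There is $t_E>0$ such that, for $0<t\le t_E$, the Landweber iteration $q_{m+1}=q_m-t\nabla J(q_m)$ either leaves $\Q_E$ or satisfies $\|F(q_m)-Y\|_1\to0$.
\end{description}
If, in addition, the hypotheses of Corollary~\ref{cor:unique} hold and the iterates stay in $\Q_E$ and are bounded in $X$, then they converge uniformly to $p^\dagger$.
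\end{theorem}
\begin{proof}
(i) Summing the inequalities shows that $\|\nabla J(p_m)\|_*\to0$, so Lemma~\ref{lem:compact} applies.

(ii) For $n=2$ we have $\sup_\Omega\|\bu\|\le C(E)$ on $\Q_E$, so $\nabla J(q)\in L^\infty(\Omega)$. Let $q$ and $\tilde q=q+h$ lie in $\Q_E$. Then $\|\tilde\bu-\bu\|_{L^2(\Omega;H)}\le C\|h\|_{L^2}$, and \eqref{eq:identity} gives
\[
\|F(\tilde q)-F(q)\|_1\le C\|h\|_{L^2},\qquad \|F(\tilde q)-F(q)-F'(q)h\|_1\le C\|h\|_{L^2}^2 .
\]
The residual is bounded on $\Q_E$, so
\[
J(\tilde q)\le J(q)+\int h\,\nabla J(q)\dd x+C_E\|h\|_{L^2}^2 .
\]
With $h=-t\nabla J(q)$ and $t\le t_E=1/(2C_E)$, this is the condition in (i) for the $L^2$ norm and $c=t/2$.

For the last assertion, bounded subsets of $X$ are relatively compact in $C(\overline\Omega)$. Every cluster point lies in $X\cap\D$ and fits the data, so it equals $p^\dagger$ by Corollary~\ref{cor:unique}.
\end{proof}

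\subsection{Stability analysis}

We now allow for noise, regularization and discretization. Let $X_m$ be subspaces of $L^\infty(\Omega)$ in model (H), or of $C^{0,1}(\overline\Omega)$ in model (C). Assume that every $h\in C_c^\infty(U)$ is a uniform limit of functions $h_m\in X_m$. Pixel bases and continuous finite elements with mesh size tending to zero are examples.

\begin{theorem}\label{thm:stab}
Let $\|Y_m-Y\|_2\to0$ and $0\le\epsilon_m\to0$. Let $p_m\in\Q_E\cap X_m$ be any stationary point of
\[
p\mapsto J_m(p)+\tfrac12\epsilon_m\|p\|_{L^2}^2
\]
on $X_m\cap\D$. Then $\|F(p_m)-Y\|_1\to0$, and every cluster point of $(p_m)$ fits the exact data.
\end{theorem}
\begin{proof}
Let $h\in C_c^\infty(U)$, and choose $h_m$ as above. Stationarity in the direction $h_m$ gives
\[
\int h\,\nabla J_m(p_m)\dd x=\int(h-h_m)\nabla J_m(p_m)\dd x-\epsilon_m\int p_mh_m\dd x .
\]
The gradients are bounded in $L^1(\Omega)$ by Lemma~\ref{lem:compact}, so the right side tends to zero. This is \eqref{eq:approx}.
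\end{proof}

\begin{remark}
Restricting $J$ to a fixed finite-dimensional space may create local minima, and we do not exclude them. Theorem~\ref{thm:stab} shows that under refinement they either lose their misfit or leave every a priori set.
\end{remark}

\section{Examples}

We close with two settings in which the theorems apply and one in which their conclusion fails.

\begin{example}
Let $\Omega$ be the unit disc, and let $\Gamma$ be the circle with an arbitrarily short closed arc removed. Consider model (H) with $G=I$, any $k>0$ and any $q^\dagger\in W^{1,r}\cap\D$, $r>2$. By Corollary~\ref{cor:unique}, $q^\dagger$ is the only stationary point of $J$ in $W^{1,r}\cap\D$.

This does not make every descent method converge. The number of negative eigenvalues of $A(q)$ is locally constant on $\D$. A sequence on which it keeps a value different from that of $q^\dagger$ cannot converge uniformly to $q^\dagger$. By Theorem~\ref{thm:conv}, such a descent sequence is unbounded in $W^{1,r}$ or leaves every $\Q_E$.
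\end{example}

\begin{example}
By Lemma~\ref{lem:generic}, the cones at all four vertices of almost every tetrahedron are independent. For such a tetrahedron, Theorem~\ref{thm:main} applies whenever $\overline\Gamma$ misses one vertex. By Lemma~\ref{lem:prism}, it also applies to a right prism whose base has an angle of one radian, if $\overline\Gamma$ misses a vertex at that angle.
\end{example}

\begin{example}\label{ex:fail}
Consider model (C) with $\Gamma=\partial\Omega$, $H=\R^2$ and $Gc=c_1\nu_1+c_2\nu_2$. At $\sigma=1$ the solutions are $x_1$ and $x_2$, up to constants. Hence
\[
F(1)=|\Omega|\,I,\qquad F'(1)h=-\Big(\int_\Omega h\dd x\Big)I .
\]
Let $\sigma^\dagger$ be a smooth, positive, nonconstant function of $x_1$. Recall that $F(\sigma^\dagger)_{ii}$ is the minimum of $\int|j|^2/\sigma^\dagger$ over divergence-free fields with $j\cdot\nu=\nu_i$. The minimizer is the field for which $j/\sigma^\dagger$ is a gradient. The constant field $(1,0,\dots,0)$ has this property, and $(0,1,0,\dots,0)$ does not. Therefore
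\[
F(\sigma^\dagger)_{22}<\int_\Omega\frac{\dd x}{\sigma^\dagger}=F(\sigma^\dagger)_{11}.
\]
Multiply $\sigma^\dagger$ by a constant so that $\tr F(\sigma^\dagger)=2|\Omega|$. The residual at $\sigma=1$ is then nonzero and has trace zero. So $\sigma=1$ is a spurious stationary point.

The same computation applies to an axis-parallel cube in $\R^3$ with $\Gamma$ its lateral surface. Thus an insulated flat face is not sufficient in three dimensions. The example uses two fluxes. We do not know whether spurious local minima occur in these geometries when $G$ has dense range.
\end{example}

\end{document}
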